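# Toric principal bundles on projective space: the exact splitting threshold and the borderline bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every connected complex linear algebraic group $G$, we determine exactly the $n\ge2$ for which all toric principal $G$-bundles on $\mathbb P^n$ split. This settles the two open cases, $D_r$ and $E_6$. For $G$ simple of rank $r$, we classify all nonsplit toric $G$-bundles on $\mathbb P^{r+1}$. We also compute the Helly number of every thick spherical or Euclidean building.

## 1. Introduction

A *toric $G$-bundle* is a torus-equivariant principal $G$-bundle on a toric variety. It *splits* if it has an equivariant reduction to a maximal torus of $G$.

Call a finite family of simplices in a building $\Delta$ *flat* if it lies in one apartment. Call it *critical* if it is not flat but all its proper subfamilies are. The *Helly number* $h(\Delta)$ is the largest size of a critical family. In the building of a reductive group, a family of parabolic subgroups is flat exactly when its members contain a common maximal torus.

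### Known results

Kaneyama [Ka] and Klyachko [Kl] showed that toric vector bundles of rank less than $n$ on $\mathbb P^n$ split. Kaneyama also classified those of rank $n$.

Dasgupta, Khan, Biswas, Dey and Poddar classified toric $G$-bundles by cocycle data. They deduced that if $G\subset \mathrm{GL}_m(\mathbb C)$ is connected reductive and $n>m$, then every toric $G$-bundle on $\mathbb P^n$ splits [DKBDP, Theorem 6.11].

Huang and Kaveh related splitting to Helly numbers and asked for sharp bounds on $h(\Delta)$ for buildings in general [HK, Problem 6.4]. The best results so far are the following.

* Tsvelikhovskiy [Ts] treated complex connected reductive groups. He showed that for $n\geq 2$, all toric $G$-bundles on $\mathbb P^n$ split if and only if $n\ge h$, the Helly number of the building of $G$. For $G$ simple of rank $r$, he proved $h=r+2$ in types $A,B,C,E_7,E_8,F_4,G_2$. In types $D_r$ and $E_6$ he obtained $r+1\le h\le r+2$.
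* Kashyap, Kaveh, Manon and Tsvelikhovskiy [KKMT] proved $h=m+1$ for the Bruhat–Tits building of $\mathrm{GL}_m$.

### New results

For an irreducible finite Coxeter type $X_r$ of rank $r$, put
$$\eta(X_r)=\begin{cases}r+1&\text{if }X_r=D_r\ (r\ge4)\text{ or }E_6,\\ r+2&\text{otherwise.}\end{cases}$$
For a connected linear algebraic group $G$, let $\eta(G)$ be the maximum of $\eta$ over the simple factors of $G$ modulo its radical. Put $\eta(G)=2$ if $G$ is solvable.

**Theorem A.** *Let $G$ be a connected linear algebraic group over $\mathbb C$, or a connected reductive group over any algebraically closed field. For $n\ge2$, every toric $G$-bundle on $\mathbb P^n$ splits if and only if $n\ge\eta(G)$.*

For example, the range of splitting for $E_6$ is $n\ge28$ in [DKBDP] and $n\ge 8$ in [Ts]. The exact range is $n\ge7$.

**Theorem B.**
1. *In any building of rank $r$, a critical family has at most $r+2$ members.*
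2. *A thick irreducible spherical building of type $X_r$ has Helly number $\eta(X_r)$.*
3. *A thick irreducible Euclidean building of type $\widetilde X_r$ has Helly number $\eta(X_r)$.*

Flatness in a reducible building is tested factor by factor, so its Helly number is the maximum over its factors. Theorem B therefore solves the Huang–Kaveh problem for all thick spherical and Euclidean buildings.

**Theorem C.** *Let $G$ be a simple complex algebraic group of rank $r$, of any isogeny type. Up to conjugacy there are exactly $\nu(G)$ critical ordered families $(P_0,\dots,P_{r+1})$ of parabolic subgroups, where:*

| Type | $A_1$ | $A_r$, $r\ge2$ | $B_3$ | other $B_r$, $C_r$, $r\ge2$ | $D_r$ ($r\geq4$), $E_6$ | $E_7$, $E_8$ | $F_4$ | $G_2$ |
|---|---|---|---|---|---|---|---|---|
| $\nu$ | $1$ | $2$ | $11$ | $\binom{r+2}2$ | $0$ | $1$ | $35$ | $21$ |

*The isomorphism classes of nonsplit toric $G$-bundles on $\mathbb P^{r+1}$ correspond bijectively to pairs consisting of one of these families and a vector in $\mathbb Z_{>0}^{r+2}$. In types $E_7$ and $E_8$, all these bundles reduce equivariantly to a subgroup of type $A_r$.*

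The proof constructs the families explicitly. Type $A$ of Theorem C is essentially Kaneyama's classification. We do not classify the nonsplit $D_r$- and $E_6$-bundles on $\mathbb P^r$.

The main new idea is that critical families of size $r+2$ correspond to torus orbits in flag varieties whose moment polytope is a full-dimensional simplex.

## 2. A Horrocks principle for buildings

Buildings are simplicial, of finite rank, not necessarily thick, and carry the complete apartment system. The rank is the number of vertices of a chamber. We write $\delta$ for the Weyl distance between chambers and $d$ for the gallery distance between simplices. We use three standard facts [AB, Chapters 4 and 5].

**(F1)** Any two apartments are related by a type-preserving isomorphism fixing their intersection. For a chamber $c$ of an apartment $\Sigma$, the retraction $\rho_{\Sigma,c}:\Delta\to\Sigma$ restricts to this isomorphism on every apartment containing $c$. It maps galleries to possibly stuttering galleries of the same type. The distance $d(x,y)$ can be computed in any apartment containing $x$ and $y$.

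**(F2)** A set of chambers that admits a $\delta$-preserving map into an apartment lies in an apartment [AB, Theorem 5.73].

**(F3)** For simplices $\sigma,x$, the projection $\sigma x=\operatorname{proj}_\sigma x$ is a simplex containing $\sigma$. It lies in every apartment containing $\sigma$ and $x$, and there the walls containing $\sigma x$ are those containing both $\sigma$ and $x$. The simplices containing $\sigma$ form a building $\operatorname{lk}\sigma$. A family of them is flat in $\operatorname{lk}\sigma$ if and only if it is flat in $\Delta$.

**Lemma 2.1.** *Let $\rho=\rho_{\Sigma,c}$. If $d(\rho x,\rho y)=d(x,y)$, then $(c,x,y)$ is flat.*

*Proof.* Choose chambers $a\supseteq x$ and $b\supseteq y$ with $d(a,b)=d(x,y)$. Then
$$d(\rho x,\rho y)\le d(\rho a,\rho b)\le d(a,b)=d(x,y),$$
so equality holds throughout. Thus $\rho$ maps a minimal gallery from $a$ to $b$ to a minimal gallery of the same type. Hence $\rho$ preserves $\delta$ on $\{c,a,b\}$, and (F2) applies. ∎

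**Lemma 2.2.** *If $c$ is a chamber and all triples $(c,x_i,x_j)$ are flat, then $(c,x_1,\dots,x_m)$ is flat.*

*Proof.* The projection $a_i=x_ic$ is a chamber containing $x_i$. By (F3), each $(c,a_i,a_j)$ is flat. A retraction centred at $c$ therefore preserves $\delta$ on $\{c,a_1,\dots,a_m\}$. Apply (F2). ∎

The next proposition replaces Horrocks' restriction criterion, which [Ts] uses over $\mathbb C$, following Klyachko.

**Proposition 2.3.** *Suppose that all triples $(\sigma,x_i,x_j)$ are flat and that $(\sigma x_1,\dots,\sigma x_m)$ is flat. Then $(\sigma,x_1,\dots,x_m)$ is flat.*

*Proof.* Let $\Sigma$ be an apartment containing all $\sigma x_i$. Choose a chamber $c\supseteq\sigma$ of $\Sigma$ and put $\rho=\rho_{\Sigma,c}$. Fix $i,j$ and an apartment $\Sigma'$ containing $\sigma,x_i,x_j$. Let $\varphi:\Sigma'\to\Sigma$ be as in (F1). It fixes $\sigma x_i$ and $\sigma x_j$.

We claim that $\varphi x=\rho x$ for $x\in\{x_i,x_j\}$. Choose an apartment $\Sigma''$ containing $c$ and $x$, and let $\psi:\Sigma'\to\Sigma''$ be as in (F1). It fixes $x$ and $\sigma x$. So $\varphi^{-1}\rho\psi$ is a type-preserving automorphism of $\Sigma'$ fixing $\sigma x$. Such an automorphism is a product of reflections in walls containing $\sigma x$. By (F3) it fixes $x$, which proves the claim.

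It follows that $d(\rho x_i,\rho x_j)=d(x_i,x_j)$. Lemmas 2.1 and 2.2 finish the proof. ∎

**Corollary 2.4.** *If $(x_0,\dots,x_m)$ is critical and $m\ge3$, then $(x_0x_1,\dots,x_0x_m)$ is critical in $\operatorname{lk}x_0$.*

*Proof.* Its proper subfamilies are flat by (F3). The triples $(x_0,x_i,x_j)$ are flat because $m\ge3$. So the projected family is not flat, by Proposition 2.3. ∎

A critical family has at least three members, none of them the empty simplex, and a building of rank $0$ has no critical family. Induction on the rank now proves **Theorem B(1)**. The corollary also shows that critical families exist in every size from $3$ to $h(\Delta)$.

## 3. Extremal families and root simplices

Let $\Delta$ be spherical of rank $r\ge1$. Call a critical family *extremal* if it has $r+2$ members.

Realize an apartment $\Sigma$ as the fan of a finite reflection group $W$ in a Euclidean space $V$ of dimension $r$. Identify its vertices with unit vectors. The intersection of $\Sigma$ with another apartment is a convex cone in $V$.

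A *root simplex* is an $r$-dimensional simplex in $V$ whose edges are all parallel to roots, that is, orthogonal to walls. We consider root simplices up to translation and positive scaling. Except when giving explicit coordinates, we normalize them to have their vertices on the unit sphere. Then the two ends of each edge are exchanged by a reflection in $W$. The inward unit normals of the facets are vertices of $\Sigma$, since each lies on $r-1$ independent walls.

**Proposition 3.1.** *The members of an extremal family $(x_0,\dots,x_{r+1})$ are vertices. If $\Sigma$ contains $x_1,\dots,x_{r+1}$, then these are the inward facet normals of a root simplex.*

*Proof.* The second assertion means that $x_1,\dots,x_{r+1}$ span $V$, that their unique linear relation has all coefficients positive, and that any $r-1$ of them span a wall.

For $r=1$ the family consists of three distinct vertices, and everything is clear. Let $r\ge2$. By Corollary 2.4, $\operatorname{lk}x_i$ contains a critical family of size $r+1$. By Theorem B(1), this link has rank $r-1$. So $x_i$ is a vertex and the projected family is extremal.

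Fix $i\ge1$. The link of $x_i$ in $\Sigma$ is the fan cut out on $x_i^\perp$ by the walls containing $x_i$. The projection $x_ix_j$ is the cone of this fan whose relative interior contains the orthogonal projection $\bar x_j$ of $x_j$. By induction, the vectors $\bar x_j$ with $j\neq0,i$ have the three properties above in $x_i^\perp$.

Hence $x_1,\dots,x_{r+1}$ span $V$, and any $r-1$ of them that include $x_i$ span a wall. In their unique relation $\sum c_jx_j=0$, the $c_j$ with $j\ne i$ are nonzero and have the same sign. Since $i$ is arbitrary and $r+1\ge3$, the proposition follows. ∎

The proof also shows that the root simplex of the family projected to $\operatorname{lk}x_i$ is the facet with normal $x_i$.

**Lemma 3.2.** *There is no root simplex if $W$ is reducible, or of type $D_r$ with $r\ge4$, or of type $E_6$.*

*Proof.* Three pairwise nonparallel coplanar roots lie in one irreducible component. So all edges of a root simplex belong to one component. They span $V$, so $W$ is irreducible.

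In types $D$ and $E$, nonparallel roots make angles of $60^\circ$, $90^\circ$ or $120^\circ$. Thus every triangular face of a root simplex is equilateral. The edges at one vertex give $r$ roots of squared length $2$ with pairwise inner products $1$. Their Gram determinant is $r+1$.

In $E_6$, the Gram determinant of six independent roots is $3$ times a square, so it is not $7$.

In $D_r$, two roots $\pm e_i\pm e_j$ with inner product $1$ have supports sharing exactly one index. Four or more two-element sets that meet pairwise in exactly one element have a common element. So our $r$ supports would cover $r+1$ indices, and only $r$ are available. ∎

### The polytope of a vertex

Write $\rho_c=\rho_{\Sigma,c}$. For a vertex $y$ of $\Delta$, put
$$\Pi(y)=\operatorname{conv}\{\rho_c\,y: c\text{ a chamber of }\Sigma\}\subset V.$$
This is the Coxeter matroid polytope of Gelfand and Serganova; see [BGW].

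Retractions do not increase angular distance, and $\rho_c$ preserves distances from points of $c$. Hence, for a unit vector $\xi$ in the closed chamber $c$,
$$\min_{v\in\Pi(y)}\langle\xi,v\rangle=\langle\xi,\rho_c\,y\rangle=\cos\angle(\xi,y).\tag{1}$$
So the inner normal cone $N_\lambda$ of $\Pi(y)$ at a vertex $\lambda$ is the union of the closed chambers $c$ with $\rho_c\,y=\lambda$.

**Lemma 3.3.**

(a) *For each vertex $\lambda$ of $\Pi(y)$, some apartment contains both $y$ and $N_\lambda$.*

(b) *Let $\Pi$ be a root simplex with inward facet normals $x_1,\dots,x_{r+1}$. Then $(y,x_1,\dots,x_{r+1})$ is critical if and only if $\Pi(y)=\Pi$.*

*Proof.* (a) For chambers $c,c'\subset N_\lambda$ we have
$$d(c',y)=d(c',\lambda)=d(\rho_c\,c',\rho_c\,y).$$
By Lemma 2.1, $(c,c',y)$ is flat. Fix $c$ and apply Lemma 2.2 to the family consisting of $y$ and the chambers of $N_\lambda$.

(b) The $x_j$ positively span $V$, so $\Sigma$ is the only apartment containing them. Hence the family is flat if and only if $y\in\Sigma$. By (a), this holds if and only if $\Pi(y)$ is a point.

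The normal cones at the vertices of $\Pi$ are the cones $C_i$ spanned by the $x_j$ with $j\ne i$. If $\Pi(y)=\Pi$, then (a) shows that every proper subfamily is flat, so the family is critical.

Conversely, suppose the family is critical. Each $C_i$ lies in an apartment with $y$. By (1), the function $f(\xi)=\min_{v\in\Pi(y)}\langle\xi,v\rangle$ is linear on each $C_i$. Hence
$$\Pi(y)=\{v:\langle x_j,v\rangle\ge f(x_j)\text{ for all }j\}.$$
This is not a point, so it is a simplex with the same facet normals as $\Pi$. Both are inscribed in the unit sphere, so they are equal. ∎

Call a root simplex *realizable* if it equals $\Pi(y)$ for some vertex $y$. By Proposition 3.1 and Lemma 3.3, an extremal family exists if and only if a realizable root simplex does.

**Lemma 3.4.** *Let $\Delta$ be thick, with Coxeter diagram a path $s_1-s_2-\dots-s_r$ with arbitrary edge labels. Let $c$ be the fundamental chamber and $v_0$ its vertex fixed by $s_2,\dots,s_r$. Put $v_j=s_jv_{j-1}$. Then $\operatorname{conv}(v_0,\dots,v_r)$ is a realizable root simplex.*

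*Proof.* By induction, $v_{j-1}-v_j$ is a positive multiple of the $j$th simple root, and $s_k$ fixes $v_j$ for $k\ge j+2$. So the $v_j$ are affinely independent. For $i<j$, the element $s_j\cdots s_{i+2}$ maps the edge $v_iv_{i+1}$ to $v_iv_j$. Hence we have a root simplex.

Let $c^-$ be the chamber of $\Sigma$ opposite to $c$. In each panel of a chamber opposite to $c^-$, exactly one chamber is not opposite to $c^-$. By thickness, we can choose a gallery
$$c=c_r,\ c_{r-1},\ \dots,\ c_0,\qquad \delta(c_k,c_{k-1})=s_k,$$
with every $c_k$ opposite to $c^-$. Let $y$ be the vertex of $c_0$ of the same type as $v_0$.

Any retraction onto $\Sigma$ maps $y$ to $uv_0$, where $u$ is given by a subword of $s_r\cdots s_1$. Each such point is one of the $v_j$. It remains to show that every $v_j$ occurs.

Let $w_j$ be the longest element of $W_j=\langle s_1,\dots,s_j\rangle$, and put $w=w_rw_j$. Let $b\in\Sigma$ be the chamber with $\delta(b,c)=w$. Then $d(c^-,b)=\ell(w_r)-\ell(w)$.

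Suppose $k>j$ and $\delta(b,c_k)=w$. Then $\delta(b,c_{k-1})$ is $w$ or $ws_k$. Since $\ell(ws_k)=\ell(w)-1$, the second possibility would give $d(c^-,c_{k-1})<\ell(w_r)$, contrary to our choice. Descending induction gives $\delta(b,c_j)=w$.

Finally, $w$ is the shortest element of $wW_j$, so $\delta(b,c_0)=ws_j\cdots s_1$. Thus $\rho_b\,y=v_j$. ∎

**Lemma 3.5.** *Let $G$ be a split semisimple group over a field, and let $M$ be a semisimple subgroup containing a split maximal torus $T$ of $G$. A root simplex that is realizable for $M$ is realizable for $G$.*

*Proof.* A vertex $\lambda\in V$ for $M$ is also a vertex for $G$, and its stabilizer in $M$ is contained in its stabilizer in $G$. So the inclusion of these vertices extends to an equivariant map between the vertex sets of the two buildings.

In either building, $\rho_c\,y$ is the unique vertex of $\Sigma$ in the orbit of $y$ under the Borel subgroup $B_c$ fixing $c$. For a chamber $c$ of $G$, the group $B_c$ contains the Borel subgroup of $M$ belonging to the $M$-chamber that contains $c$. So the map preserves $\Pi(y)$. ∎

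## 4. Proof of Theorem B

Part (1) was proved in Section 2.

**Part (2).** The bound $h\le\eta(X_r)$ follows from part (1), Proposition 3.1 and Lemma 3.2. For the reverse inequality there are three cases.

* If the diagram is a path, Lemma 3.4 gives an extremal family.
* In types $D_r$ and $E_6$, some link is a thick building of type $A_{r-1}$. It contains a critical family of size $r+1$.
* A thick building of type $E_7$ or $E_8$ is the building of a split group over a field [Ti, Chapter 6]. This group has a subgroup of type $A_r$ containing a split maximal torus. Apply Lemmas 3.4 and 3.5.

**Part (3).** The link of a special vertex is thick of type $X_r$, so $h\ge\eta(X_r)$. For the upper bound we find an auxiliary vertex, which plays the role of the reference lattice in [KKMT].

Let $(x_0,\dots,x_m)$ be critical with $m\ge r+1$. Choose apartments $\Sigma_i$ containing all $x_j$ with $j\ne i$. Any $m$ of these $m+1$ apartments meet. Their nonempty intersections are convex subcomplexes of a CAT(0) space, and so are contractible.

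If $\bigcap_i\Sigma_i$ were empty, the nerve theorem would give $\bigcup_i\Sigma_i\simeq S^{m-1}$. But a subcomplex of a contractible $r$-dimensional complex has no homology in degrees $\ge r$. Hence the $\Sigma_i$ have a common vertex $o$.

All triples $(o,x_i,x_j)$ are flat, and so are all proper subfamilies of $(ox_0,\dots,ox_m)$. By Proposition 2.3, this projected family is critical in the rank $r$ spherical building $\operatorname{lk}o$. So $m=r+1$, and $\operatorname{lk}o$ contains an extremal family. In particular $h\le r+2$.

Deleting a node from $\widetilde D_r$ or $\widetilde E_6$ leaves $D_r$, $E_6$ or a disconnected diagram. By Proposition 3.1 and Lemma 3.2, such a link has no extremal family. So $h\le r+1$ in these two types. ∎

## 5. Proof of Theorem A

Let $G$ be connected reductive over an algebraically closed field. Two cocharacters $\mu,\mu'$ are *equivalent* if $\lim_{t\to0}\mu(t)\mu'(t)^{-1}$ exists. The parabolic subgroup $P(\mu)$ depends only on the class of $\mu$. The class has a representative in a maximal torus $T$ if and only if $T\subset P(\mu)$. The Kaveh–Manon classification ([KM]; see [HK, Section 3 and Corollary 5.5]) therefore says:

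> **(KM)** Isomorphism classes of toric $G$-bundles on $\mathbb P^n$ correspond to $G$-orbits of tuples $(\mu_0,\dots,\mu_n)$ of cocharacter classes such that any $n$ of the $P(\mu_i)$ form a flat family. The bundle splits if and only if all $n+1$ form a flat family. The correspondence is compatible with extension of structure group.

Every parabolic subgroup has the form $P(\mu)$. So a nonsplit bundle on $\mathbb P^n$ exists if and only if there is a critical family of size $n+1$. By Theorem B and Corollary 2.4, this happens exactly when $3\le n+1\le\eta(G)$. This proves the reductive case.

Now let $G$ be a connected complex group with Levi decomposition $G=L\ltimes U$. A nonsplit $L$-bundle induces a nonsplit $G$-bundle, because it is recovered as the quotient by $U$.

Conversely, let $n\ge\eta(G)$ and let $\mathcal E$ be a toric $G$-bundle on $\mathbb P^n$. Then $\mathcal E/U$ splits, so $\mathcal E$ reduces equivariantly to $TU$ for a maximal torus $T\subset L$. Choose a chain $U=U_0\supset\dots\supset U_k=1$ of normal subgroups of $TU$ with one-dimensional quotients.

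Suppose $\mathcal E_i$ is an equivariant reduction to $TU_i$. Then $\mathcal E_i/TU_{i+1}$ is a bundle of affine lines, and thus a torsor under a line bundle $\mathcal L$. Since $n\geq2$, we have $H^1(\mathbb P^n,\mathcal L)=0$. So the sections form a nonempty finite-dimensional affine space. The torus of $\mathbb P^n$ acts algebraically on it by affine maps and hence has a fixed point. This fixed section is an equivariant reduction to $TU_{i+1}$. By induction, $\mathcal E$ splits. ∎

## 6. Proof of Theorem C

Let $G$ be simple over $\mathbb C$, with maximal torus $T$, apartment $\Sigma$ and root system $\Phi\subset V$. For a root simplex $\Pi$, let $n(\Pi)$ be the number of $T$-orbits of vertices $y$ with $\Pi(y)=\Pi$.

In an extremal family, $x_1,\dots,x_{r+1}$ lie in a unique apartment, which we may conjugate to $\Sigma$. Their common stabilizer is then $T$. Proposition 3.1 and Lemma 3.3 give
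$$\nu(G)=\sum_{\Pi}\frac{(r+1)!}{|\operatorname{Stab}_W\Pi|}\;n(\Pi),\tag{2}$$
where $\Pi$ runs over the $W$-orbits of root simplices. The fraction counts the orderings of the facets up to $W$.

The vertices of a given type form the closed orbit in the projectivization of a fundamental representation. Up to scale, **$\Pi(y)$ is the convex hull of the $T$-weights occurring in $y$**. Indeed, $y\in B_c\cdot\rho_c\,y$, so the extremal weight in the direction of $\rho_c\,y$ is the unique lowest weight of $y$ with respect to $c$.

**Lemma 6.1.** *Let $\lambda$ be a vertex of a root simplex $\Pi$. Let $U_\lambda$ be generated by the root groups of the roots in the tangent cone $\mathbb R_{\ge0}(\Pi-\lambda)$. If $\Pi(y)=\Pi$, then $y\in U_\lambda\cdot\lambda$. If the only roots in this cone are the $r$ roots $\beta_1,\dots,\beta_r$ along its edges, then $n(\Pi)\le1$.*

*Proof.* By Lemma 3.3(a), $y$ lies in an apartment containing $N_\lambda$. This apartment is $g\Sigma$ for some $g$ fixing $N_\lambda$ pointwise, and then $y=g\lambda$. The tangent cone is dual to $N_\lambda$, so
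$$g\in\bigcap_{c\subset N_\lambda}B_c=U_\lambda T.$$

Under the extra hypothesis, $y=u_{\beta_1}(t_1)\cdots u_{\beta_r}(t_r)\lambda$. All $t_k$ are nonzero, since otherwise the weights of $y$ would lie in an affine hyperplane. The torus $T$ is transitive on such tuples $(t_k)$. ∎

### 6.1. Root simplices when $\Phi\ne G_2$

**Lemma 6.2.** *Every root simplex is the simplex of Lemma 3.4 for some rank $r$ subsystem $\Psi\subset\Phi$, not necessarily closed, whose diagram is a path.*

*Proof.* The roots parallel to a triangular face form a system of type $A_2$ or $B_2$. So each such face is equilateral or right isosceles. In particular, its least side length occurs at least twice.

Let $a$ be the length of a shortest edge of the simplex. Then "equal or at distance greater than $a$" is an equivalence relation on the vertices. It has at least two classes, so distinct equivalent vertices are at distance $\sqrt2\,a$. Two pairs from two different classes would form a square, which is impossible in a simplex. So at most one class has more than one element.

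Number the vertices $v_0,\dots,v_r$ with that class last. Then $|v_i-v_j|$ depends only on $i$ for $i<j$. Put $a_j=v_{j-1}-v_j$. For $j<k$,
$$2\langle a_j,a_k\rangle=|v_{j-1}-v_k|^2+|v_j-v_{k-1}|^2-|v_{j-1}-v_{k-1}|^2-|v_j-v_k|^2.$$
This is negative for $k=j+1$ and zero for $k>j+1$. So the roots along the $a_j$ are a base of a subsystem $\Psi$ whose diagram is a path. The corresponding reflections satisfy $s_jv_{j-1}=v_j$. Moreover $\langle v_0,a_1\rangle>0$, and $s_2,\dots,s_r$ fix $v_0$ because it is equidistant from the other vertices. ∎

The subsystem $\Psi$ is generated by the edge directions, so it is determined by the simplex. By the classification of reflection subgroups of Weyl groups (see [DPR]), the possibilities up to $W$ are:

* $\Psi=\Phi$, in types $A$, $B$, $C$, $F_4$;
* the closed subsystems $A_3\subset B_3$, $B_4\subset F_4$, $A_7\subset E_7$, $A_8\subset E_8$;
* the non-closed subsystems $A_3\subset C_3$ (the short roots) and $C_4\subset F_4$.

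Up to the Weyl group of $\Psi$, there is one simplex for each end of the diagram. In standard coordinates for $\Psi$, with $p=\frac12(1,1,1,1)$, they are as follows.

| $\Psi$ | Simplex | Orderings up to $W$ |
|---|---|---|
| $A_r$ | $\pm\operatorname{conv}(e_0,\dots,e_r)$ | $1$ each |
| $B_r$, $C_r$ | $\operatorname{conv}(0,e_1,\dots,e_r)$ | $r+1$ |
| $B_r$, $C_r$ | $\operatorname{conv}(-e_1,e_1,\dots,e_r)$ | $\binom{r+1}2$ |
| $F_4$ | $\operatorname{conv}(0,p,e_1,e_2,e_3)$ and its dual | $10$ each |

Here "dual" means the image under an isometry exchanging the long and short root lines of $F_4$. The last column holds because the symmetry group of each simplex is generated by transpositions of vertices, and these are reflections in $W$.

The two simplices of type $A_r$ are $W$-equivalent exactly when $r=1$ or $\Psi\ne\Phi$; in those cases $-1\in W$. For any other $\Psi$, the two simplices are inequivalent, since the longer edges are parallel to long roots in one and to short roots in the other.

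**If $\Psi$ is closed, then $n(\Pi)=1$.** Lemmas 3.4 and 3.5 give $n(\Pi)\ge1$. We check the hypothesis of Lemma 6.1 in each case.

* *$\Psi=A_r$.* Up to sign, the tangent cone at $e_0$ is $\{z:\sum z_i=0,\ z_1,\dots,z_r\ge0\}$. The only roots of $\Psi$ in it are the edges. The roots in $\Phi\setminus\Psi$ are proportional to the projections of vectors $\sum_{i\in J}e_i$, with $|J|=2$ for $B_3$, $|J|=4$ for $E_7$, and $|J|\in\{3,6\}$ for $E_8$. Each has at least two positive and two negative coordinates, so none lies in the cone.

* *$\Psi=B_r$ or $C_r$.* For both simplices, the tangent cone at $e_1$ is $\{z_2,\dots,z_r\ge0,\ \sum z_i\le0\}$. The root directions of $\Phi$ are $\pm e_i$ and $\pm e_i\pm e_j$, together with $(\pm1,\pm1,\pm1,\pm1)$ if $\Phi=F_4$. Only $-e_1$ and the $e_j-e_1$ lie in the cone.

* *$\Psi=F_4$.* The tangent cone at $e_1$ is $\{z_2,z_3\ge z_4\ge0,\ z_1+z_2+z_3\le z_4\}$. Its only roots are $-e_1$, $e_2-e_1$, $e_3-e_1$ and $p-e_1$. The dual simplex follows by symmetry of the root lines.

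**If $\Psi$ is not closed, then $n(\Pi)=0$.** For $A_3\subset C_3$, we may take the vertices of $\Pi$ to be the vectors $(\pm1,\pm1,\pm1)$ with an even number of minus signs. A realization is a Lagrangian subspace of $\mathbb C^6$. Its Plücker coordinate of weight $(1,1,1)$ is nonzero, so it is the graph of a symmetric $3\times3$ matrix.

The principal minors of size $k$ have as weights the sign vectors with $k$ minus signs. So the diagonal entries and the determinant vanish, while the principal $2\times2$ minors do not. The off-diagonal entries $a,b,c$ are then nonzero, and the determinant is $2abc\ne0$. This is a contradiction.

For $C_4\subset F_4$, both simplices have the facet $\operatorname{conv}(e_1,\dots,e_4)$. This is a regular tetrahedron with edges along short roots. The rank $3$ parabolic subsystem parallel to it contains $12$ short roots, so it has type $C_3$. Projecting an extremal family to the corresponding link would realize the simplex just excluded.

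Formula (2) now gives every entry of Theorem C except $G_2$. In types $B_r$ and $C_r$ the sum is $(r+1)+\binom{r+1}2=\binom{r+2}2$, with one extra class for $B_3$. In type $F_4$ it is $10+10+5+10=35$.

### 6.2. Type $G_2$

A root triangle has angles $(30^\circ,30^\circ,120^\circ)$, $(30^\circ,60^\circ,90^\circ)$ or $(60^\circ,60^\circ,60^\circ)$. The isometry group of the six root lines is transitive on the triangles of each shape and contains $W$ with index $2$. All symmetries of a root triangle lie in $W$. So each shape gives two $W$-orbits, with $3$, $6$ and $1$ orderings respectively.

The product of the three edge reflections, in a suitable order, is a reflection fixing a given vertex. So the vertices lie on walls, and their common $W$-orbit is a regular hexagon.

*Non-equilateral triangles.* Let $\lambda$ be a vertex with angle $30^\circ$, and let $\beta,\beta'$ be the roots along its edges. Lemma 6.1 gives $n(\Pi)\le1$. For $y=u_\beta(1)u_{\beta'}(1)\lambda$, the polygon $\Pi(y)$ is two-dimensional and lies in this $30^\circ$ sector. Its vertices belong to the hexagon, and the only vertices of the hexagon in the sector are those of $\Pi$. So $\Pi(y)=\Pi$ and $n(\Pi)=1$.

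*Equilateral, with edges along long roots.* The vertices are three short roots with sum zero. The relevant flag variety is the quadric of isotropic lines in the $7$-dimensional representation. A realization has nonzero components in these three weight spaces, and possibly a component of weight zero. It is isotropic exactly when that last component vanishes. The resulting lines form one $T$-orbit, so $n(\Pi)=1$.

*Equilateral, with edges along short roots.* The vertices are long roots $\gamma,\gamma_2,\gamma_3$ with sum zero, and we work in the adjoint representation. The tangent cone at $\gamma$ contains exactly the roots
$$\beta=\tfrac13(\gamma_2-\gamma),\qquad\beta'=\tfrac13(\gamma_3-\gamma),\qquad\beta+\beta'=-\gamma.$$
Choose root vectors so that $(X_\gamma,H,X_{-\gamma})$ is an $\mathfrak{sl}_2$-triple. By Lemma 6.1, a realization is spanned by
$$\exp(\operatorname{ad}Y)\exp(z\operatorname{ad}X_{-\gamma})X_\gamma=\exp(\operatorname{ad}Y)\,(X_\gamma-zH-z^2X_{-\gamma}),$$
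where $Y=sX_\beta+tX_{\beta'}$. The triple $(s,t,z)$ is unique, since all three roots pair negatively with $\gamma$.

The weights $\gamma_2$ and $\gamma_3$ both occur if and only if $st\ne0$. The only possible weight outside $\Pi$ is $-\gamma$. Since $[Y,H]=Y$, the coefficient of $X_{-\gamma}$ is $q(Y)-z^2$, where
$$(\operatorname{ad}Y)^4X_\gamma=24\,q(Y)X_{-\gamma}.$$

This formula defines a quartic $q$ on the whole $(-1)$-eigenspace of $\operatorname{ad}H$. That space is the module of binary cubics for the $\mathrm{SL}_2$ centralizing $X_{\pm\gamma}$, and $q$ is invariant. Also $q\neq0$, because $X_{\gamma_2}+X_{\gamma_3}$ is a principal nilpotent of the long-root $\mathfrak{sl}_3$, with $X_\gamma$ as lowest root vector. So $q$ is a nonzero multiple of the discriminant.

The vectors $X_\beta$ and $X_{\beta'}$ are the two middle weight vectors of this module. Hence $q(Y)=\kappa s^2t^2$ with $\kappa\neq0$. The realizations are therefore given by $st\ne0$ and $z=\pm\sqrt\kappa\,st$. They form two $T$-orbits, so $n(\Pi)=2$.

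By (2), $\nu(G_2)=2\cdot3+2\cdot6+1+2=21$.

### 6.3. The bundles

By (KM), a nonsplit toric $G$-bundle on $\mathbb P^{r+1}$ is the same as a conjugacy class of extremal families $(P_i)$ together with cocharacter classes $\mu_i$ satisfying $P(\mu_i)=P_i$. Each $P_i$ is maximal by Proposition 3.1. So the possible $\mu_i$ are the positive integer multiples of one primitive class. These integers are invariant under conjugation, which gives the stated bijection.

In types $E_7$ and $E_8$, the unique family comes from an extremal family of the subgroup $M$ of type $A_r$, by Lemmas 3.3 and 3.5. Since $M$ and $G$ share a maximal torus, the $\mu_i$ define a toric $M$-bundle, and it induces the given $G$-bundle. ∎
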